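\documentclass[notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lied}{\mathcal{L}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\bvt}{\bar\vartheta}

\title[Quasi-Hamiltonian groupoids by parallel transport]{Quasi-Hamiltonian Groupoids by Parallel Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Li-Bland and \v{S}evera that integrable quasi-Poisson $\g$-manifolds correspond to source 1-connected quasi-Hamiltonian $\g$-groupoids. The bivector field and the action on the groupoid are both read off from one bilinear form, which is obtained by parallel transport along the source fibres. Beyond Cartan calculus, the proof needs only Lie's first two theorems for Lie algebroids.
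\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $\g$ be a Lie algebra with an invariant inner product. Moment maps with values in a group integrating $\g$ appeared first for 2-forms \cite{AMM}, and then for bivector fields, in the theory of quasi-Poisson manifolds \cite{AK,AKM}. Li-Bland and \v{S}evera \cite{LS} found the analogue of the symplectic groupoid in this theory. They showed that for every quasi-Poisson $\g$-manifold $M$, with or without a moment map,
\begin{enumerate}
\item[(I)] $T^*M$ is a Lie algebroid, and
\item[(II)] a source 1-connected groupoid $\Gamma$ integrating $T^*M$ is a quasi-Hamiltonian $\g$-groupoid, and every source 1-connected quasi-Hamiltonian $\g$-groupoid arises in this way from a unique $M$.
\end{enumerate}
Our aim is to prove these facts directly.

The proof in \cite{LS} passes to graded Poisson-Lie groups and applies graded versions of the integration theorems for Lie bialgebroids and Poisson actions. A second proof, sketched there, uses multiplicative Manin pairs. More general integration theorems have appeared since. Li-Bland and Meinrenken \cite{LM} integrate arbitrary Manin pairs by means of Courant groupoids and jet groupoids. \'Alvarez, Bursztyn and Cueca \cite{ABC} integrate Dirac structures in the product of $TM\oplus T^*M$ with a quadratic Lie algebra to shifted lagrangian structures (we follow the account of their work in \cite{Alv}). The latter work is the closest to ours: the equations we impose on $\Gamma$ are, after skew-symmetrization and up to conventions, the two equations satisfied by their 2-forms.

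We use none of these integration theorems, and no graded manifolds, Courant algebroids or path spaces. We work with the inverse $B$ of the anchor of $T^*\Gamma$. This bilinear form is not skew-symmetric, but it obeys the same rule as the form on a symplectic groupoid,
\[B(\alpha^L,\cdot)=t^*\alpha\qquad(\alpha\in\Omega^1(M)).\]
The Jacobi identity on $\Gamma$ becomes a linear differential equation for $B$, which we solve along the source fibres. Non-degeneracy then takes two lines, and the action of $\g$ does not have to be integrated, since $B$ determines it.

Several ingredients are borrowed. The anchor, viewed as a 2-tensor, its inverse and its behaviour under fusion were studied by \v{S}evera \cite{Sev}. Lemma~\ref{dictionary} is a version, in these terms, of the equivalence between non-degenerate quasi-Poisson and quasi-Hamiltonian manifolds \cite[Theorem 10.3]{AKM}, \cite{BC}. Describing a multiplicative form by its contractions with invariant vector fields is the method of \cite{BCWZ}, and solving an equation along simply connected source fibres is the principle behind the van Est theorem \cite{Cr} and the proof of Lie's second theorem in \cite{MM}. We prove what we need of all this.

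\subsection*{Overview}
In \S~\ref{sec:background} we fix conventions and state the results. In \S~\ref{sec:forms} we prove (I) and translate the definitions into conditions on $B$. In \S~\ref{sec:integration} we construct $B$ and prove (II). An example is given in \S~\ref{sec:example}.

\section{Background and statement of results}\label{sec:background}

\subsection{Quasi-Poisson $\g$-manifolds}
The inner product $\la\cdot,\cdot\ra$ on $\g$ is non-degenerate, of any signature, and identifies $\g^*$ with $\g$. Let $e_i$ and $e^i$ be dual bases, and define $\phi\in\wedge^3\g$ by $\phi(\xi,\zeta,\chi)=\frac12\la\xi,[\zeta,\chi]\ra$. We put $u\wedge v=u\otimes v-v\otimes u$. For a bivector field $\pi$ we put $\pi^\sharp\alpha=\pi(\alpha,\cdot)$. The Koszul and Schouten brackets are then given by
\begin{gather}
[\alpha,\beta]_\pi=\Lied_{\pi^\sharp\alpha}\beta-\iota_{\pi^\sharp\beta}d\alpha,\notag\\
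\tfrac12[\pi,\pi](\alpha,\beta,\cdot)=[\pi^\sharp\alpha,\pi^\sharp\beta]-\pi^\sharp[\alpha,\beta]_\pi.\label{schouten}
\end{gather}

\begin{definition}[\cite{AK,AKM}]
A \emph{quasi-Poisson $\g$-manifold} $(M,\rho,\pi)$ consists of a Lie algebra morphism $\rho:\g\to\mathfrak X(M)$ and an invariant bivector field $\pi$ with $[\pi,\pi]=\rho(\phi)$. An equivariant map is \emph{quasi-Poisson} if it relates the bivector fields, and \emph{anti-quasi-Poisson} if it relates one to the negative of the other.
\end{definition}

Let $\mu:T^*M\to\g$ be the transpose of $\rho$. For a function $\xi:M\to\g$ write $D_\xi=\sum_i\la\xi,e^i\ra\Lied_{\rho(e_i)}$. The \emph{anchor} and the \emph{bracket} are
\begin{equation}\label{algebroid}
\an=\pi^\sharp+\tfrac12\rho\mu,\qquad
[\alpha,\beta]=[\alpha,\beta]_\pi+\tfrac12\big(D_{\mu\alpha}\beta-D_{\mu\beta}\alpha\big).
\end{equation}
The transpose $\an^*=-\pi^\sharp+\frac12\rho\mu$ is the anchor of $-\pi$, and $\an+\an^*=\rho\mu$.

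\begin{theorem}[\cite{LS}]\label{thm:algebroid}
For a quasi-Poisson $\g$-manifold $M$, the formulas \eqref{algebroid} make $T^*M$ a Lie algebroid, and $\mu:T^*M\to\g$ is a Lie algebroid morphism.
\end{theorem}

We call $M$ \emph{integrable} if this Lie algebroid is integrable, and \emph{quasi-symplectic} if $\an$ is bijective.

\subsection{Moment maps}
Let $G$ be the 1-connected group integrating $\g$, with Maurer-Cartan forms $\theta^L,\theta^R$. Let $\eta$ be the closed bi-invariant 3-form on $G$ which equals $\phi$ at the identity. Given a map $\Phi:N\to G$, we abbreviate
\[\vt=\Phi^*\theta^L,\qquad\bvt=\Phi^*\theta^R=\Ad_\Phi\vt,\qquad\vt_\xi=\la\xi,\vt\ra,\qquad\bvt_\xi=\la\xi,\bvt\ra.\]

\begin{definition}[\cite{AKM}]
A quasi-Poisson $\g$-manifold $(N,\rho,\pi)$ is \emph{Hamiltonian}, with \emph{moment map} $\Phi:N\to G$, if for all $\xi\in\g$
\begin{align}
\vt(\rho\xi)&=\xi-\Ad_\Phi^{-1}\xi,\label{equivariance}\\
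\pi^\sharp\vt_\xi&=\tfrac12\rho(\xi+\Ad_\Phi\xi).\label{moment}
\end{align}
\end{definition}

Equation \eqref{equivariance} is equivariance with respect to conjugation, and \eqref{moment} is the usual moment map condition evaluated on left-invariant forms. Hamiltonian quasi-symplectic $\g$-manifolds are also called \emph{quasi-Hamiltonian}.

\subsection{Hamiltonian quasi-symplectic $\g$-groupoids}
Let $\Gamma\rightrightarrows M$ be a Lie groupoid, not necessarily Hausdorff. The product $gh$ is defined when $t(g)=s(h)$. We write $\Lambda\subset\Gamma^3$ for the graph of the multiplication, and $u\bullet v$ for the product in $T\Gamma\rightrightarrows TM$. The Lie algebroid of $\Gamma$ is $E=\ker Ts|_M$, with anchor $t_*$ and the bracket of left-invariant vector fields. The invariant extensions of $e\in E$ are
\[e^L_g=0_g\bullet e,\qquad e^R_g=(e-t_*e)\bullet 0_g.\]
A vector field $Z$ is \emph{multiplicative} if $Z_g\bullet Z_h$ is defined and equals $Z_{gh}$ whenever $gh$ is defined. It is then tangent to $M$, and both $s$- and $t$-related to its restriction to $M$.

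\begin{definition}[\cite{LS}]
A \emph{Hamiltonian quasi-symplectic $\g$-groupoid} is a Lie groupoid $\Gamma$ with a Hamiltonian quasi-symplectic structure $(\rho,\pi,\Phi)$ such that
\begin{itemize}
\item $\Phi$ is a morphism of groupoids,
\item the vector fields $\rho\xi$ are multiplicative, and
\item $\pi$ is \emph{fusion multiplicative}, meaning that $\Lambda$ is coisotropic for
\[\Pi=\pi_1+\pi_2-\tfrac12\sum_i\rho_1(e^i)\wedge\rho_2(e_i)-\pi_3.\]
\end{itemize}
Here the subscripts refer to the factors of $\Gamma^3$.
\end{definition}

\begin{remark}
The sign of the fusion term is that of \cite{AKM,Sev}; it is the sign for which $\Phi_1\Phi_2$ is a moment map for the fusion product. In \cite{LS} the term is written with a plus sign, which amounts to the opposite convention for evaluating $u\wedge v$ on covectors.
\end{remark}

\subsection{Main result}

\begin{theorem}[\cite{LS}]\label{thm:main}
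Integrable quasi-Poisson $\g$-manifolds $(M,\rho,\pi)$ are in one-to-one correspondence with source 1-connected Hamiltonian quasi-symplectic $\g$-groupoids $(\Gamma,\rho_\Gamma,\pi_\Gamma,\Phi)$, the latter taken up to isomorphism over $M$. The groupoid $\Gamma$ integrates $T^*M$, and $\Phi$ integrates $\mu$. The map $s$ is quasi-Poisson, and $t$ is anti-quasi-Poisson.
\end{theorem}

In \cite{LS} this is deduced from a second theorem, on quasi-Poisson $\g$-bialgebroids, which we neither use nor reprove. The only integration results we quote are Lie's first two theorems \cite{MX,MM}:
\begin{itemize}
\item An integrable Lie algebroid is the Lie algebroid of a source 1-connected Lie groupoid.
\item If $\Gamma$ is source 1-connected, each morphism from its Lie algebroid to that of a Lie groupoid $\Gamma'$ integrates to a unique morphism $\Gamma\to\Gamma'$.
\end{itemize}
In particular, the source 1-connected integration is unique.

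\section{Quasi-Poisson structures and bilinear forms}\label{sec:forms}

\subsection{Quasi-Poisson $\g$-manifolds revisited}

\begin{lemma}\label{brackets}
Let $\rho$ be an action of $\g$ and $\pi$ any invariant bivector field. For 1-forms $\alpha,\beta$ put $\xi=\mu\alpha$ and $\zeta=\mu\beta$. Then
\begin{align}
[\alpha,\beta]&=\Lied_{\an\alpha}\beta-\iota_{\an\beta}d\alpha-\la d\xi,\zeta\ra,\label{bracket}\\
\mu[\alpha,\beta]&=(\an\alpha)\zeta-(\an\beta)\xi+[\xi,\zeta],\label{mumorph}\\
[\an\alpha,\an\beta]-\an[\alpha,\beta]&=\tfrac12\big([\pi,\pi]-\rho(\phi)\big)(\alpha,\beta,\cdot).\label{anchormorph}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{bracket} follows from $\Lied_{\rho\xi}\beta=D_\xi\beta+\la d\xi,\zeta\ra$ and $\iota_{\rho\zeta}d\alpha=D_\zeta\alpha-\la d\xi,\zeta\ra$. Since $\pi$ is invariant and $\rho$ is an action,
\begin{equation}\label{muparts}
\mu[\alpha,\beta]_\pi=(\pi^\sharp\alpha)\zeta-(\pi^\sharp\beta)\xi,\qquad\mu(D_\xi\beta)=(\rho\xi)\zeta+[\xi,\zeta],
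\end{equation}
and this gives \eqref{mumorph}. For the same reasons,
\[[\rho\xi,\an\beta]=\an(D_\xi\beta)-\rho\big((\an\beta)\xi\big),\qquad[\rho\xi,\rho\zeta]=\rho\big((\rho\xi)\zeta-(\rho\zeta)\xi+[\xi,\zeta]\big).\]
Substituting $\pi^\sharp=\an-\frac12\rho\mu$ and using \eqref{muparts}, we get
\[[\pi^\sharp\alpha,\pi^\sharp\beta]=[\an\alpha,\an\beta]-\tfrac12\an(D_\xi\beta-D_\zeta\alpha)-\tfrac12\rho\mu[\alpha,\beta]_\pi+\tfrac14\rho[\xi,\zeta].\]
Now subtract $\pi^\sharp[\alpha,\beta]_\pi$. By \eqref{schouten} and $\rho(\phi)(\alpha,\beta,\cdot)=\frac12\rho[\xi,\zeta]$, the result is \eqref{anchormorph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebroid}]
Skew-symmetry and the Leibniz rule are clear from \eqref{algebroid}. By \eqref{anchormorph} the anchor preserves brackets, so the Jacobiator is a tensor, and we may test it on closed forms $\alpha,\beta,\gamma$. By \eqref{bracket} we have $d[\alpha,\beta]=\la d\xi\wedge d\zeta\ra$, and by \eqref{bracket} and \eqref{mumorph},
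\[[\alpha,[\beta,\gamma]]-[\beta,[\alpha,\gamma]]=\Lied_{[\an\alpha,\an\beta]}\gamma-\iota_{\an\gamma}\la d\xi\wedge d\zeta\ra-\la d\mu[\alpha,\beta],\mu\gamma\ra=[[\alpha,\beta],\gamma].\]
Finally, \eqref{mumorph} says that $\mu$ is a morphism.
\end{proof}

\subsection{Moment maps revisited}
Fix a map $\Phi:N\to G$. The Maurer-Cartan equation $d\vt(u,v)=-[\vt u,\vt v]$ gives, for every vector field $X$,
\begin{equation}\label{MC}
\Lied_X\vt=d(\vt X)-[\vt X,\vt],\qquad\Lied_X\bvt=\Ad_\Phi d(\vt X).
\end{equation}

\begin{definition}
A \emph{$\Phi$-form} is a field of bilinear forms $B$ on $TN$ such that
\[B(u,v)+B(v,u)=\la\vt u,\vt v\ra.\]
Thus $B=\omega+\frac12\la\vt\otimes\vt\ra$ for a 2-form $\omega$. We put $B^\flat u=B(u,\cdot)$ and
\[\kappa_B=d\omega+\Phi^*\eta,\]
and call $B$ \emph{closed} if $\kappa_B=0$. Note that $d\kappa_B=0$ in any case.
\end{definition}

For a vector field $X$, with $\xi=\vt X$, we have
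\begin{align*}
\Lied_XB&=\iota_Xd\omega+d\iota_X\omega+\tfrac12\la d\xi\otimes\vt\ra+\tfrac12\la\vt\otimes d\xi\ra,\\
d(B^\flat X)&=d\iota_X\omega+\tfrac12\la d\xi\otimes\vt\ra-\tfrac12\la\vt\otimes d\xi\ra-\iota_X\Phi^*\eta.
\end{align*}
Subtracting, and then inserting a second vector field $Y$, we obtain
\begin{align}
\iota_X\kappa_B&=\Lied_XB-d(B^\flat X)-\la\vt\otimes d(\vt X)\ra,\label{cartan}\\
\iota_Y\iota_X\kappa_B&=\Lied_X(B^\flat Y)-\iota_Yd(B^\flat X)-\la d(\vt X),\vt Y\ra-B^\flat[X,Y].\label{key}
\end{align}
The first three terms on the right of \eqref{key} have the shape of the bracket \eqref{bracket}. This observation drives the whole proof.

\begin{lemma}\label{dictionary}
The relations
\begin{equation}\label{inverse}
B(\cdot,\an\alpha)=\alpha,\qquad B(\cdot,\rho\xi)=\vt_\xi
\end{equation}
define a bijection between Hamiltonian quasi-symplectic structures $(\rho,\pi,\Phi)$ on $N$ and closed non-degenerate $\Phi$-forms $B$ for which $\rho$, defined by \eqref{inverse}, satisfies \eqref{equivariance}. Moreover,
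\begin{equation}\label{other}
B(\rho\xi,\cdot)=-\bvt_\xi,\qquad\text{that is,}\qquad\bvt\circ\an=-\mu.
\end{equation}
\end{lemma}

\begin{proof}
We start with linear algebra. Let $B$ be non-degenerate and define $\an$ by \eqref{inverse}, so that $B^\flat=(\an^*)^{-1}$. Let $\rho:N\times\g\to TN$ be a bundle map satisfying \eqref{equivariance}, and put $\pi^\sharp=\an-\frac12\rho\mu$. Since $\mu\vt_\xi=\xi-\Ad_\Phi\xi$, condition \eqref{moment} is equivalent to $\an\vt_\xi=\rho\xi$, which is the second relation in \eqref{inverse}. Assume it holds. Its transpose is $\vt\circ\an^*=\mu$, so for $u=\an^*\alpha$ and $v=\an^*\beta$,
\[B(u,v)+B(v,u)-\la\vt u,\vt v\ra=\beta(\pi^\sharp\alpha)+\alpha(\pi^\sharp\beta).\]
Hence $\pi$ is a bivector field exactly when $B$ is a $\Phi$-form. In that case $B(\rho\xi,\cdot)=\la\vt(\rho\xi),\vt\ra-\vt_\xi=-\bvt_\xi$, which is \eqref{other}.

It remains to show that $B$ is closed if and only if $(\rho,\pi)$ is quasi-Poisson. If $B$ is closed, then \eqref{cartan}, \eqref{other} and \eqref{equivariance} give
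\[(\Lied_{\rho\xi}B)(u,v)=-\la\xi,[\bvt u,\bvt v]\ra+\la\vt u,[\vt v,\Ad_\Phi^{-1}\xi]\ra=0.\]
Also $\Lied_{\rho\xi}\vt_\zeta=\vt_{[\xi,\zeta]}$ by \eqref{equivariance}, so differentiating $B(\cdot,\rho\zeta)=\vt_\zeta$ gives $[\rho\xi,\rho\zeta]=\rho[\xi,\zeta]$. In both directions we may therefore assume that $\rho$ is an action preserving $\pi$.

Let $[\cdot,\cdot]'$ be the bracket of $-\pi$, whose anchor is $\an^*$. For $X=\an^*\alpha$ and $Y=\an^*\beta$, equations \eqref{key} and \eqref{bracket} give
\[\iota_Y\iota_X\kappa_B=[\alpha,\beta]'-(\an^*)^{-1}[\an^*\alpha,\an^*\beta].\]
By \eqref{anchormorph}, this vanishes for all $\alpha,\beta$ if and only if $[\pi,\pi]=\rho(\phi)$.
\end{proof}

\begin{remark}[Poisson Parallel]
For $\g=0$, the lemma says that a non-degenerate bivector field is Poisson exactly when its inverse is closed.
\end{remark}

\subsection{Groupoids revisited}
Let $\Phi:\Gamma\to G$ be a morphism of Lie groupoids. We call a $\Phi$-form $B$ \emph{multiplicative} if
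\begin{equation}\label{mult}
B(u_1\bullet u_2,v_1\bullet v_2)=B(u_1,v_1)+B(u_2,v_2)+\la\vt u_1,\bvt v_2\ra.
\end{equation}
Since $\vt$ vanishes on $TM$, and $u\bullet u=u$ for $u\in TM$, such a form vanishes on $TM\times TM$. Define $\lambda:E\to T^*M$ by $\lambda e=B(e,\cdot)|_{TM}$. Applying \eqref{mult} to $e^L=0\bullet e$ and $v=v\bullet t_*v$, and then to $u=s_*u\bullet u$ and $e^R=(e-t_*e)\bullet0$, we find
\begin{equation}\label{leftright}
B(e^L,\cdot)=t^*\lambda e,\qquad B(\cdot,e^R)=-s^*\lambda e.
\end{equation}

\begin{lemma}\label{fusion}
Let $(\rho,\pi,\Phi)$ be a Hamiltonian quasi-symplectic structure on $\Gamma$, with $\Phi$ a morphism and each $\rho\xi$ multiplicative. Then $\pi$ is fusion multiplicative if and only if the corresponding form $B$ is multiplicative and $\dim\Gamma=2\dim M$.
\end{lemma}

\begin{proof}
On $\Gamma^3$ define
\[\hat\an(\alpha_1,\alpha_2,\alpha_3)=(\an\alpha_1+\rho\mu\alpha_2,\ \an\alpha_2,\ -\an\alpha_3),\qquad\hat B=B_1+B_2+\la\vt_1\otimes\bvt_2\ra-B_3.\]
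By \eqref{inverse} and \eqref{other} we have $\hat B(\cdot,\hat\an\alpha)=\alpha$. Therefore $\hat\an$ maps the conormal bundle of $\Lambda$ isomorphically onto $K=\{v\mid\hat B(T\Lambda,v)=0\}$. Next,
\[\beta(\hat\an\alpha)=\Pi(\alpha,\beta)+\tfrac12\la\mu\alpha_1+\mu\alpha_2,\mu\beta_1+\mu\beta_2\ra-\tfrac12\la\mu\alpha_3,\mu\beta_3\ra.\]
The diagonal action is tangent to $\Lambda$, so conormal covectors satisfy $\mu\alpha_1+\mu\alpha_2+\mu\alpha_3=0$, and on them the last two terms cancel. We conclude that
\[\pi\text{ is fusion multiplicative}\iff K\subset T\Lambda,\qquad B\text{ is multiplicative}\iff T\Lambda\subset K.\]
The ranks of $K$ and $T\Lambda$ are $\dim\Gamma+\dim M$ and $2\dim\Gamma-\dim M$. So the two inclusions are equivalent when $\dim\Gamma=2\dim M$, and the first implies $\dim\Gamma\ge2\dim M$.

We still have to show that $K\subset T\Lambda$ implies $\dim\Gamma\le2\dim M$. Let $\gamma$ be conormal to $M$ at a unit $x$. Then $\mu\gamma=0$, because the action is tangent to $M$. Also $(\gamma,\gamma,-\gamma)$ is conormal to $\Lambda$, because $u\bullet v=u+v-t_*u$ in $T_x\Gamma$. Hence $(\an\gamma,\an\gamma,\an\gamma)\in T\Lambda$. This says that $\an\gamma$ is idempotent in $T\Gamma$, so it lies in $TM$. As $\an$ is injective, $\dim\Gamma-\dim M\le\dim M$.
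\end{proof}

\section{Integration}\label{sec:integration}
We shall use the following standard fact twice.
\begin{itemize}
\item[($*$)] Let $p$ be a submersion with connected fibres and a section. Let $\nu$ be a differential form with $\iota_X\nu=0$ and $\Lied_X\nu=0$ for a family of vector fields $X$ spanning $\ker Tp$. If $\nu$ pulls back to zero along the section, then $\nu=0$.
\end{itemize}
Indeed, such a form is the pullback of a form on the base, which the section recovers.

\subsection{Parallel transport along the source fibres}
Let $(M,\rho,\pi)$ be an integrable quasi-Poisson $\g$-manifold, $\Gamma$ the source 1-connected groupoid integrating $T^*M$, and $\Phi:\Gamma\to G$ the morphism integrating $\mu$. Thus $\alpha^L$ is $t$-related to $\an\alpha$, and $\vt(\alpha^L)=t^*\mu\alpha$.

\begin{proposition}\label{transport}
There is a unique closed $\Phi$-form $B$ on $\Gamma$ which vanishes on $TM\times TM$ and satisfies
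\begin{equation}\label{initial}
B(\alpha^L,\cdot)=t^*\alpha\qquad(\alpha\in\Omega^1(M)).
\end{equation}
\end{proposition}

\begin{proof}
Let $P_g$ be the set of bilinear forms on $T_g\Gamma$ which have symmetric part $\frac12\la\vt\otimes\vt\ra$ and satisfy \eqref{initial}. These two requirements are compatible, since
\[\alpha(\an\beta)+\beta(\an\alpha)=\la\mu\alpha,\mu\beta\ra.\]
Two elements of $P_g$ differ by a 2-form annihilated by $\ker Ts$. So $P\to\Gamma$ is an affine bundle modelled on $s^*(\wedge^2T^*M)$.

Let $B$ be any local section of $P$, and write $\kappa=\kappa_B$. By \eqref{key} and \eqref{bracket},
\[\iota_{\beta^L}\iota_{\alpha^L}\kappa=t^*\big(\Lied_{\an\alpha}\beta-\iota_{\an\beta}d\alpha-\la d\mu\alpha,\mu\beta\ra-[\alpha,\beta]\big)=0.\]
Hence, for $X$ tangent to the source fibres,
\[\nabla_XB:=\iota_X\kappa\]
is a section of $s^*(\wedge^2T^*M)$. Adding a section $\nu$ of this bundle to $B$ changes $\nabla_XB$ by $\iota_Xd\nu=\Lied_X\nu$. On a fibre $s^{-1}(x)$, this is the ordinary derivative of the $\wedge^2T^*_xM$-valued function $\nu$. So $\nabla$ is a connection on the restriction of $P$ to $s^{-1}(x)$, which is a principal bundle for the additive group $\wedge^2T_x^*M$. Its curvature is
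\[\Lied_X\iota_Y\kappa-\Lied_Y\iota_X\kappa-\iota_{[X,Y]}\kappa=\iota_Y\iota_Xd\kappa-d\iota_Y\iota_X\kappa=0.\]

At a unit $x$ we have $T_x\Gamma=T_xM\oplus\ker Ts$, so exactly one element of $P_x$ vanishes on $T_xM\times T_xM$. As $s^{-1}(x)$ is 1-connected, this element extends to a unique parallel section over $s^{-1}(x)$. These sections form a smooth section $B$ of $P$: along a path covered by finitely many product charts for $s$, parallel transport solves an ordinary differential equation depending smoothly on $x$.

Since $B$ is parallel, the closed form $\kappa_B$ is annihilated by $\ker Ts$. It pulls back to zero on $M$, because $B$ and $\vt$ do. By ($*$), $\kappa_B=0$. Conversely, a closed section of $P$ is parallel, which gives uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{From $M$ to $\Gamma$}
Let $B$ be the form of Proposition~\ref{transport}. For $\alpha\in\Omega^1(M)$ put $\zeta=\vt(\alpha^L)=t^*\mu\alpha$. By \eqref{cartan},
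\begin{equation}\label{ode}
\Lied_{\alpha^L}B=t^*d\alpha+\la\vt\otimes d\zeta\ra.
\end{equation}

\emph{Step 1: $B$ is multiplicative.} Let $m$ be the multiplication. On the manifold of composable pairs, with subscripts denoting pullback by $\pr_1$ and $\pr_2$, consider
\[\nu=m^*B-B_1-B_2-\la\vt_1\otimes\bvt_2\ra.\]
Since $m^*\vt=\Ad_{\Phi_2}^{-1}\vt_1+\vt_2$, the symmetric part of $\nu$ vanishes, and $\nu$ is a 2-form. The vector fields $X=(0,\alpha^L)$ span $\ker T\pr_1$, and $X$ is related to $\alpha^L$ by both $m$ and $\pr_2$. As $t\circ m=t\circ\pr_2$, equation \eqref{initial} gives $\iota_X\nu=0$, while \eqref{ode} and \eqref{MC} give
\[\Lied_X\nu=\la(m^*\vt-\vt_2)\otimes d\zeta_2\ra-\la\vt_1\otimes\Ad_{\Phi_2}d\zeta_2\ra=0.\]
The fibres of $\pr_1$ are source fibres, and $\nu$ pulls back to zero along the section $g\mapsto(g,t(g))$. By ($*$), $\nu=0$. In particular, \eqref{leftright} holds with $\lambda=\mathrm{id}$.

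\emph{Step 2: $B$ is non-degenerate.} If $B(u,\cdot)=0$, the second equation in \eqref{leftright} gives $s_*u=0$. So $u=\alpha^L$ for a covector $\alpha$, and the first equation gives $\alpha=0$.

\emph{Step 3: $\Phi$ is equivariant.} Fix $\xi\in\g$ and define $Z=\rho_\Gamma\xi$ by $B(\cdot,Z)=\vt_\xi$. Then
\[(t^*\alpha)(Z)=B(\alpha^L,Z)=\la\xi,\zeta\ra=t^*\big(\alpha(\rho\xi)\big),\]
so $Z$ is $t$-related to $\rho\xi$. Along the units $Z=\rho\xi\in TM$, because the covectors $B(\cdot,\rho\xi)$ and $\vt_\xi$ both vanish on $TM$ and agree on $\ker Ts$.

Put $\alpha'=\Lied_{\rho\xi}\alpha$. By \eqref{muparts}, the function $\zeta'=\vt(\alpha'^L)$ equals $Z\zeta+[\xi,\zeta]$. Apply $\Lied_{\alpha^L}$ to the equation defining $Z$. By \eqref{ode} and \eqref{MC},
\[-t^*\iota_{\rho\xi}d\alpha+\la\vt,Z\zeta\ra+B(\cdot,[\alpha^L,Z])=t^*d\iota_{\rho\xi}\alpha-\la\vt,[\xi,\zeta]\ra.\]
That is, $B(\cdot,[Z,\alpha^L])=\la\vt,\zeta'\ra-t^*\alpha'=B(\cdot,\alpha'^L)$, and so $[Z,\alpha^L]=\alpha'^L$. Applying $\vt$ and using the Maurer-Cartan equation, we get
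\[Z\zeta-\alpha^L(\vt Z)+[\vt Z,\zeta]=Z\zeta+[\xi,\zeta].\]
Thus $f=\vt Z-\xi$ satisfies $\alpha^Lf+[\zeta,f]=0$, which says that $\Ad_\Phi f$ is constant on the source fibres. It equals $-\xi$ on the units, hence everywhere. This is \eqref{equivariance}.

By Lemma~\ref{dictionary}, $B$ now defines a Hamiltonian quasi-symplectic structure $(\rho_\Gamma,\pi_\Gamma,\Phi)$. Let $\an_\Gamma$ be its anchor.

\emph{Step 4: compatibility with the groupoid.} By \eqref{leftright} and \eqref{other},
\[(s^*\alpha)(Z)=-B(Z,\alpha^R)=\bvt_\xi(\alpha^R)=s^*\big(\alpha(\rho\xi)\big),\]
so $Z$ is also $s$-related to $\rho\xi$. Hence $Z_g\bullet Z_h$ is defined whenever $gh$ is. By \eqref{mult} and \eqref{equivariance},
\[B(u_1\bullet u_2,Z_g\bullet Z_h)=\vt_\xi(u_1)+\vt_\xi(u_2)+\la\vt u_1,\Ad_{\Phi(h)}\xi-\xi\ra=\vt_\xi(u_1\bullet u_2).\]
Since $m$ is a submersion, $Z_g\bullet Z_h=Z_{gh}$. By Lemma~\ref{fusion}, $\pi_\Gamma$ is fusion multiplicative, so $\Gamma$ is a Hamiltonian quasi-symplectic $\g$-groupoid.

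Finally, \eqref{leftright} says that $\an_\Gamma(s^*\alpha)=-\alpha^R$ and $\an_\Gamma^*(t^*\alpha)=\alpha^L$. Therefore
\begin{equation}\label{push}
s_*\circ\an_\Gamma\circ s^*=\an,\qquad t_*\circ\an_\Gamma^*\circ t^*=\an.
\end{equation}
Taking skew-symmetric parts, we see that $s$ is quasi-Poisson and $t$ is anti-quasi-Poisson.

\subsubsection*{From $\Gamma$ to $M$}
Let $(\Gamma,\rho_\Gamma,\pi_\Gamma,\Phi)$ be a Hamiltonian quasi-symplectic $\g$-groupoid. By Lemmas~\ref{dictionary} and~\ref{fusion}, its form $B$ is closed, non-degenerate and multiplicative, and $\dim\Gamma=2\dim M$. By \eqref{leftright}, $\lambda:E\to T^*M$ is injective, hence bijective. Use it to identify $E$ with $T^*M$, so that \eqref{initial} holds, and let $\an$ denote the anchor of $E$.

Let $\rho$ be the restriction of $\rho_\Gamma$ to $M$, and $\mu$ its transpose. Then
\[\la\xi,\vt(\alpha^L)\ra=B(\alpha^L,\rho_\Gamma\xi)=t^*\big(\alpha(\rho\xi)\big),\]
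so $\Phi$ differentiates to $\mu$. The second equation in \eqref{push} follows from \eqref{initial} as before. It shows that $\an-\frac12\rho\mu=-t_*\circ\pi_\Gamma^\sharp\circ t^*$. Hence $\an=\pi^\sharp+\frac12\rho\mu$ for a bivector field $\pi$ on $M$, and $t$ relates $\pi_\Gamma$ to $-\pi$. Since $t$ is an equivariant surjective submersion, $(M,\rho,\pi)$ is quasi-Poisson.

Now apply \eqref{key} to $X=\alpha^L$ and $Y=\beta^L$. As $\kappa_B=0$, it says that the bracket of $E$ is given by \eqref{bracket}. So $E$ is the Lie algebroid $T^*M$ of Theorem~\ref{thm:algebroid}, and $M$ is integrable.

\subsubsection*{The constructions are mutually inverse}
Starting from $M$ we recover $(\rho,\pi)$, because these are determined by the condition that $t$ be anti-quasi-Poisson. Starting from a source 1-connected $\Gamma$, we recover $\Gamma$ and $\Phi$ by Lie's second theorem. The form $B$ of $\Gamma$ is closed, vanishes on $TM\times TM$ and satisfies \eqref{initial}, so it is the form of Proposition~\ref{transport}. By Lemma~\ref{dictionary} it determines $\rho_\Gamma$ and $\pi_\Gamma$. \qed

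\begin{remark}[Poisson Parallel]
For $\g=0$, Steps 3 and the first half of Step 4 are vacuous. What remains is a proof that a source 1-connected groupoid integrating a Poisson manifold is a symplectic groupoid \cite{MX}.
\end{remark}

\section{An example}\label{sec:example}
We recover the pair groupoid described in \cite{LS}. Let $(M,\rho,\pi,\Psi)$ be a 1-connected Hamiltonian quasi-symplectic $\g$-manifold, with form $B_M$, and put $\psi=\Psi^*\theta^L$. The anchor identifies $T^*M$ with $TM$, so $\Gamma=M\times M$, with $s=\pr_1$, $t=\pr_2$ and $\alpha^L=(0,\an\alpha)$. By \eqref{other}, $\Phi(x,y)=\Psi(x)\Psi(y)^{-1}$ integrates $\mu$.

The fusion product \cite{AKM} of $(M,\rho,\pi,\Psi)$ with $(M,\rho,-\pi,\Psi^{-1})$ has moment map $\Phi$. By the computation of $\hat B$ in Lemma~\ref{fusion}, its form is
\[B\big((u_1,u_2),(v_1,v_2)\big)=B_M(u_1,v_1)+B_M(v_2,u_2)-\la\psi u_1,\psi v_2\ra.\]
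This form is closed by Lemma~\ref{dictionary}. It vanishes on the diagonal because $B_M$ is a $\Psi$-form, and $B(\alpha^L,v)=B_M(v_2,\an\alpha)=\alpha(v_2)$. By Proposition~\ref{transport}, this fusion product is the groupoid corresponding to $M$.

\end{document}
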